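\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\dist}{dist}
\newcommand{\GS}{\mathcal{G}_\Sigma}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}

\title{Sharp bounds for the degree--diameter problem on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a graph of Euler genus $g$, maximum degree $\Delta\ge3$ and diameter $k\ge 2$ has at most
\[c\bigl((\Delta-1)^{\floor{k/2}}+\sqrt g\,(\Delta-1)^{(k-1)/2}\bigr)\]
vertices, where $c$ is an absolute constant. This confirms a conjecture of Nevo, Pineda-Villavicencio and Wood. For each fixed $k$ the bound is tight up to a constant factor until it meets the Moore bound. We then sharpen it for large $\Delta$. If $k$ is even and $\Delta\ge c(g+1)$, we find the maximum order exactly and show that it is the same on every surface, which settles the even case of a question of Miller and \v{S}ir\'a\v{n}. If $k$ is odd, the maximum order on a surface $\Sigma$ is asymptotic to $\lambda(\Sigma)(\Delta-1)^{\floor{k/2}}$, where $\lambda(\Sigma)$ does not depend on $k$. This constant is $9/2$ for the sphere, $6$ for the projective plane and $7$ for the torus. On every surface other than the Klein bottle it equals the Heawood number or exceeds it by $1/2$.
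\end{abstract}

\maketitle

\section{Introduction}

How many vertices can a graph have if its maximum degree is at most $\Delta\ge3$ and its diameter is at most $k\ge2$? This is the degree--diameter problem, surveyed in \cite{MS}. Counting vertices by their distance from a fixed vertex gives the \emph{Moore bound}
\[M(\Delta,k):=1+\Delta\bigl(1+(\Delta-1)+\dots+(\Delta-1)^{k-1}\bigr).\]
Write $N(\Delta,k,\mathcal C)$ for the answer within a class $\mathcal C$ of graphs. We study the class $\GS$ of graphs embeddable in a surface $\Sigma$ of Euler genus $g$, and in particular the class $\mathcal P$ of planar graphs.

For planar graphs, Hell and Seyffarth \cite{HS} showed that $N(\Delta,2,\mathcal P)=\floor{3\Delta/2}+1$ when $\Delta\ge8$. Tishchenko \cite{Tis} found $N(\Delta,k,\mathcal P)$ for every even $k$, once $\Delta$ exceeds a linear function of $k$. For odd $k$, Fellows, Hell and Seyffarth \cite{FHS95,FHS98} constructed planar graphs of order $(\frac92-o(1))\Delta^{\floor{k/2}}$. Dailly, Darmon, Giocanti, Hilaire and Valicov \cite{DDGHV} recently proved that $N(\Delta,3,\mathcal P)=\frac92\Delta+O(1)$. The asymptotic value for odd $k\ge5$ remained open.

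For other surfaces, Knor and \v{S}ir\'a\v{n} \cite{KS} proved that $N(\Delta,2,\GS)=N(\Delta,2,\mathcal P)$ for large $\Delta$, and Miller and \v{S}ir\'a\v{n} \cite{MS} asked whether this persists for all diameters. Nevo, Pineda-Villavicencio and Wood \cite{NPW} showed that it fails for odd $k$. Improving on \cite{SS}, they also proved that for large $\Delta$ the ratio $N(\Delta,k,\GS)/(\Delta-1)^{\floor{k/2}}$ is $O(g+1)$ for even $k$ and $O(g^{3/2}+1)$ for odd $k$. They conjectured that the true orders are $O(1)$ and $O(\sqrt g+1)$, respectively. The intermediate bounds $O(\sqrt g+1)$ for even $k$ and $O(g+1)$ for odd $k$ can be deduced from the theorem of Bousquet \emph{et al.}~\cite{BCE} on fractional packings of balls. Our first result proves the conjecture, in a form that covers all values of the parameters.

\begin{thm}\label{thm:all}
There is an absolute constant $c_1$ such that, for every surface $\Sigma$ of Euler genus $g$ and all $\Delta\ge3$ and $k\ge2$,
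\[N(\Delta,k,\GS)\le c_1\bigl((\Delta-1)^{\floor{k/2}}+\sqrt g\,(\Delta-1)^{(k-1)/2}\bigr).\]
Conversely, there is $c(k)>0$, depending only on $k$, such that
\[N(\Delta,k,\GS)\ge c(k)\min\bigl\{\Delta^k,\ (\Delta-1)^{\floor{k/2}}+\sqrt g\,(\Delta-1)^{(k-1)/2}\bigr\}.\]
\end{thm}

Thus the conjectured bound holds for all $\Delta$ when $k$ is odd, and for $\Delta>g$ when $k$ is even. For even $k$, Feria-Pur\'on and Pineda-Villavicencio \cite{FP} conjectured that $N(\Delta,k,\GS)/N(\Delta,k,\mathcal P)\to1$ as $\Delta\to\infty$. We show that the two numbers are eventually equal, so the question of Miller and \v{S}ir\'a\v{n} has a positive answer for every even diameter.

\begin{thm}\label{thm:even}
There is an absolute constant $c_2$ such that, for every surface $\Sigma$ of Euler genus $g$, every even $k\ge2$ and every $\Delta\ge c_2(g+1)$,
\[N(\Delta,k,\GS)=\left\lfloor\frac{3M(\Delta,k/2)-1}{2}\right\rfloor.\]
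\end{thm}

The value is the one found by Tishchenko. That the threshold does not depend on $k$ is new even in the plane. Its linear dependence on $g$ is necessary; see the end of Section~\ref{sec:all}.

For odd diameter we use a notion from \cite{DDGHV}. A set $R$ of edges of a graph $H$ is \emph{neighbouring} if any two edges of $R$ share an end or are joined by an edge of $H$. A \emph{fractional matching} of $R$ gives its edges nonnegative weights that sum to at most $1$ at each vertex. Let $\mu^*(R)$ be the largest possible total weight, and define
\[\lambda(\Sigma):=\max\{\mu^*(R): H\in\GS \text{ and } R\subseteq E(H)\text{ is neighbouring}\}.\]

\begin{thm}\label{thm:odd}
For every surface $\Sigma$ and every odd $k\ge3$,
\[N(\Delta,k,\GS)=\lambda(\Sigma)(\Delta-1)^{(k-1)/2}+O\bigl((\Delta-1)^{(k-3)/2}\bigr),\]
where the implied constant depends only on $\Sigma$ and $k$.
\end{thm}

Let $\chi(\Sigma)$ be the order of the largest complete graph in $\GS$. By the Map Colour Theorem \cite{Rin}, this is the Heawood number $\floor{\frac72+\sqrt{6g+1/4}}$, except that $\chi=6$ for the Klein bottle. Graphs of order $(\chi(\Sigma)-o(1))\Delta^{\floor{k/2}}$ are constructed for odd $k$ in \cite{FP,NPW}. The next theorem shows that they are very nearly extremal.

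\begin{thm}\label{thm:lambda}
For every surface $\Sigma$ of Euler genus $g$, the number $2\lambda(\Sigma)$ is an integer and
\[\chi(\Sigma)\le\lambda(\Sigma)\le\tfrac72+\sqrt{6g+1}.\]
Moreover, if $m\ge4$ and $K_m$ minus an edge embeds in $\Sigma$, then $\lambda(\Sigma)\ge m-\frac12$.
\end{thm}

An integer $m\ge4$ with $m\le\frac72+\sqrt{6g+1}$ satisfies $(m-3)(m-4)\le 6g$, so it is at most the Heawood number. Hence
\[\lambda(\Sigma)\in\{\chi(\Sigma),\,\chi(\Sigma)+\tfrac12\}\qquad\text{unless $\Sigma$ is the Klein bottle.}\]
Both values occur infinitely often. The first occurs whenever $(\chi-3)^2>6g+1$. This covers the projective plane, the torus, and every other surface of positive Euler genus that is triangulated by a complete graph. The second occurs on the orientable surfaces triangulated by $K_{12s+5}$ minus an edge, which exist for all $s\ge0$ \cite{Rin}. For the sphere we recover the value $\lambda=\frac92$ of \cite{DDGHV}, and Theorem~\ref{thm:odd} gives $N(\Delta,k,\mathcal P)\sim\frac92\Delta^{\floor{k/2}}$ for every odd $k$.

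The bounds in \cite{FHS95,NPW,SS,Tis} come from separator theorems. We instead contract the Voronoi cells of a random set of vertices and apply Euler's formula to the resulting minor. Sampling of this kind goes back to Clarkson and Shor \cite{CS}, and Lemma~\ref{lem:sample}(a) is close to an argument of Bousquet \emph{et al.}~\cite{BCE}. For even diameter we sample more densely and use smaller cells, and this is what removes the dependence on $g$. The link between odd diameter and fractional matchings was discovered in \cite{DDGHV} for planar graphs of diameter $3$. Our proofs of Theorems~\ref{thm:odd} and~\ref{thm:lambda} use different methods.

Section~\ref{sec:tools} contains two counting lemmas. Theorems~\ref{thm:all}--\ref{thm:lambda} are proved in Sections~\ref{sec:all}--\ref{sec:lambda}, and Section~\ref{sec:end} lists what remains open. Undefined terms are as in \cite{MT}.

\section{Short paths in graphs on surfaces}\label{sec:tools}

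Throughout, $q:=\Delta-1$ and $M_j:=M(\Delta,j)$, with $M_0=1$. Note that $M_j\le3q^j$ and $qM_{j-1}\le M_j$. The ball $B_j(v)$ is the set of vertices at distance at most $j$ from $v$. Graphs are simple unless stated otherwise.

The class $\GS$ is closed under taking minors. We use the following standard consequences of Euler's formula \cite{MT}. A graph with $v$ vertices and Euler genus at most $g$ has at most $3(v+g)$ edges, and at most $2(v+g)$ edges if it is bipartite. It has no $K_{3,2g+3}$ minor.

In this section $G$ is a connected graph with $n$ vertices, maximum degree at most $\Delta$ and Euler genus at most $g$, and $r\ge1$ is an integer.

\begin{lem}\label{lem:sample}
\begin{enumerate}
\item[(a)] At most $24M_r(n+4gM_r)$ pairs of vertices are at distance at most $2r+1$.
\item[(b)] Let $L>0$, and call a vertex $w$ \emph{heavy} if $|B_r(w)|>L$. The number of pairs $\{x,y\}$ such that $\dist(x,y)\le2r$ and $B_r(x)\cap B_r(y)$ contains no heavy vertex is at most
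\[(168M_{r-1}+16L)(n+12gM_{r-1}).\]
\end{enumerate}
\end{lem}

\begin{proof}
Put each vertex into a set $X$ independently with probability $p$, and let $\rho\ge0$ be an integer. Assign each vertex within distance $\rho$ of $X$ to its nearest vertex in $X$, breaking ties by a fixed linear order. The vertices assigned to $x$ form the \emph{cell} of $x$. Vertices in no cell are \emph{free}. If $v$ is in the cell of $x$, then so is every shortest $vx$-path, and hence cells are connected.

Let $x,y\in X$ be distinct with $\dist(x,y)\le2\rho+1$. Fix, independently of $X$, a shortest path $x\dots uv\dots y$ with $\dist(x,u)\le\rho$ and $\dist(v,y)\le\rho$. We claim that
\begin{equation}\label{eq:cells}
\text{if $X\cap(B_\rho(u)\cup B_\rho(v))=\{x,y\}$, then the cells of $x$ and $y$ are adjacent.}
\end{equation}
Indeed, a vertex $t$ on the subpath from $x$ to $u$ lies in the cell of some $z$ with $\dist(z,t)\le\dist(x,t)$. Then $\dist(z,u)\le\rho$, so $z\in\{x,y\}$. The same holds between $v$ and $y$. So the path lies in the two cells, which proves \eqref{eq:cells}.

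In each part, let $\Pi$ be the set of pairs to be counted.

(a) Take $\rho=r$ and $p=1/(4M_r)$. Given that a pair of $\Pi$ lies in $X$, the hypothesis of \eqref{eq:cells} fails with probability at most $2pM_r=\frac12$. Contracting the cells shows that at most $3(|X|+g)$ pairs of cells are adjacent. Taking expectations gives $\frac12p^2|\Pi|\le3(pn+g)$, as required.

(b) Take $\rho=r-1$ and $p=1/(12M_{r-1})$, and let $D:=2+4pL$. For a free vertex $w$, let $d(w)$ be the number of cells adjacent to $w$. Then $d(w)\le|X\cap B_r(w)|$. Call two cells \emph{linked} if they are adjacent, or if both are adjacent to a free vertex $w$ with $d(w)\le D$.

Condition on a pair $\{x,y\}\in\Pi$ lying in $X$. We show that the two cells are linked with probability at least $\frac12$. If $\dist(x,y)\le2r-1$, this follows from \eqref{eq:cells}. Otherwise fix a shortest path $x\dots uwv\dots y$ with middle vertex $w$, and note that $w$ is not heavy. With probability at least $\frac34$, the set $B_\rho(u)\cup B_\rho(w)\cup B_\rho(v)$ contains no further vertex of $X$. In that case $u$ is in the cell of $x$, $v$ is in the cell of $y$, and $w$ is free. By Markov's inequality, $|X\cap B_r(w)|\le D$ also has probability at least $\frac34$. Together these events link the cells.

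We now count linked pairs. Contract each cell, and contract each free vertex with $d(w)=2$ into one of its two adjacent cells. This shows that at most $3(|X|+g)$ pairs of cells are adjacent or are linked through such a vertex. Let $W$ be the set of free vertices with $3\le d(w)\le D$. The bipartite minor between the cells and $W$ gives $\sum_{w\in W}(d(w)-2)\le2(|X|+g)$. Since $\binom d2\le d(d-2)$ for $d\ge3$, the vertices of $W$ link at most $2D(|X|+g)$ pairs. Taking expectations gives $\frac12p^2|\Pi|\le(7+8pL)(pn+g)$, which is the stated bound.
\end{proof}

The second lemma says that few vertices can be close to two given vertices and still reach a third directly. The distance to the third vertex is unrestricted.

\begin{lem}\label{lem:three}
Let $a,b,c$ be distinct vertices of $G$, and let $Z\subseteq (B_r(a)\cap B_r(b))\setminus\{a,b,c\}$. Suppose that each $x\in Z$ has shortest paths $Q^a_x,Q^b_x,Q^c_x$ to $a,b,c$, respectively, each of which contains only one of $a,b,c$. Then $|Z|\le240(g+1)M_{r-1}$.
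\end{lem}

\begin{proof}
Let $P_x:=V(Q_x^a\cup Q_x^b)\setminus\{a,b\}$ and $T_x:=V(Q_x^a\cup Q_x^b\cup Q_x^c)\setminus\{a,b\}$. A vertex at distance $i$ from $a$, where $1\le i\le r$, lies on $Q_y^a$ for at most $M_{r-i}\le2^{1-i}M_{r-1}$ vertices $y\in Z$. A shortest path has at most $2i+1$ vertices in $B_i(a)$. The same statements hold for $b$. So for each $x\in Z$, the number of $y\in Z$ with $T_x\cap P_y\neq\emptyset$, including $y=x$, is at most
\[2\cdot3\sum_{i\ge1}(2i+1)2^{1-i}M_{r-1}=60M_{r-1}.\]
By Tur\'an's theorem there is $I\subseteq Z$ with $|I|\ge|Z|/(120M_{r-1})$ such that $T_x\cap P_y=\emptyset$ for all distinct $x,y\in I$.

The sets $P_x$ with $x\in I$ are disjoint and connected, and each is adjacent to $a$ and to $b$. For each $x\in I$, follow $Q_x^c$ from $c$ and stop just before it enters $P_x$. The union of these subpaths is connected and avoids $a$ and $b$. It is disjoint from, and adjacent to, every $P_x$ with $x\in I$. Thus $G$ has a $K_{3,|I|}$ minor, and $|I|\le2g+2$.
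\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

Let $G\in\GS$ have $n$ vertices, maximum degree at most $\Delta$ and diameter at most $k$, and put $r:=\floor{k/2}$. If $k$ is odd, Lemma~\ref{lem:sample}(a) gives $\binom n2\le24M_r(n+4gM_r)$, and so
\[n\le48M_r+1+14\sqrt g\,M_r.\]
If $k$ is even, apply Lemma~\ref{lem:sample}(b) with $L=M_r$, so that no vertex is heavy. Then $\binom n2\le100M_r(n+12gM_{r-1})$, and so
\[n\le200M_r+1+49\sqrt{gM_rM_{r-1}}.\]
Since $M_j\le3q^j$, the upper bound follows.

For the lower bound we may assume $\Delta\ge14$. Put $D:=\floor{\Delta/7}$. Let $1\le d\le D$ and $1\le j\le k$, with $j\equiv k\pmod2$. We first build a \emph{core} of order $dD^{j-1}$ and diameter at most $j$, using the shift of the de Bruijn graphs. For $j=1$ the core is $K_d$. For $j\ge2$ its vertex set is $[d]\times[D]\times[D]^{j-2}$. For all $\alpha,\beta\in[d]$, $x\in[D]$ and $w=w_1\dots w_{j-2}\in[D]^{j-2}$, join $(\alpha,\beta,w)$ to
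\[(\alpha,x,w),\qquad(\beta,x,w),\qquad\text{and, if $j\ge3$,}\quad(\alpha,\beta,w_2\dots w_{j-2}x),\]
discarding loops and repeated edges. The core has maximum degree at most $6D$ and at most $3d^2D^{j-1}$ edges. Any two vertices $(\alpha,x,w)$ and $(\beta,y,w')$ are joined by a walk of length at most $j$ through $(\alpha,\beta,w)$ and $(\alpha,\beta,w')$.

Attach a complete $D$-ary tree of depth $(k-j)/2$ to every vertex of the core. The result has maximum degree at most $\Delta$, diameter at most $k$, and at least $dD^{(j-1)/2}D^{(k-1)/2}$ vertices. It can be drawn on the sphere with one handle for each edge of the core. Hence it embeds in $\Sigma$ provided that
\begin{equation}\label{eq:fits}
7d^2D^{j-1}\le g.
\end{equation}

If some pair $(j,d)$ satisfies \eqref{eq:fits}, choose one with $j$ maximum and then $d$ maximum. Either $(j,d)=(k,D)$ and the order is at least $D^k$, or $28d^2D^{j-1}>g$ and the order is at least $\sqrt{g/28}\,D^{(k-1)/2}$. If no pair satisfies \eqref{eq:fits}, then $\sqrt g\,q^{(k-1)/2}\le\sqrt7\,q^{\floor{k/2}}$. Finally, trees show that $N(\Delta,k,\GS)\ge q^{\floor{k/2}}$ in all cases. This proves the lower bound. \qed

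\medskip
The same construction shows that the threshold in Theorem~\ref{thm:even} has the right order. Let $k$ be even, take $j=2$ and $d=1000$, and give each inner vertex of the attached trees, other than the roots, $q$ children instead of $D$. If $\Delta\ge7000$ and $g\ge10^6\Delta$, the graph embeds in $\Sigma$ and has order at least $1000q^{k/2}/14^2>\frac32M_{k/2}$.

\section{Proof of Theorem~\ref{thm:even}}\label{sec:even}

Let $k=2r$. Suppose that a graph has three vertices, called \emph{hubs}, such that every vertex is within distance $r$ of at least two hubs. Then its diameter is at most $2r$. We show that a large graph of diameter at most $2r$ must have hubs, and then we construct a largest graph with hubs.

\subsection*{The upper bound}
Suppose for a contradiction that $G\in\GS$ has maximum degree at most $\Delta$, diameter at most $2r$, and order $n\ge\frac32M_r$. Let $\varepsilon:=10^{-6}$, and let $\eta>0$ be an absolute constant that is sufficiently small compared with $\varepsilon$. If $c_2$ is large enough, then
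\begin{equation}\label{eq:eta}
(g+1)M_{r-1}\le(g+1)n/q\le\eta n.
\end{equation}
Let $S$ be the set of vertices $w$ with $|B_r(w)|>\varepsilon n$, and define the \emph{type} of a vertex $x$ to be $A(x):=S\cap B_r(x)$. By Lemma~\ref{lem:sample}(b) and \eqref{eq:eta}, at most $34\varepsilon n^2+n\le35\varepsilon n^2$ ordered pairs of vertices have disjoint types.

Consider a set $S'\subseteq S$ with $|S'|\le3/\varepsilon$. Call $x$ \emph{exceptional} for $S'$ if $\dist(x,S')<r$ or $|S'\cap B_r(x)|\ge3$. Lemma~\ref{lem:three} applies to the set of vertices at distance exactly $r$ from three given vertices. So the number of exceptional vertices is at most
\[|S'|M_{r-1}+240|S'|^3(g+1)M_{r-1}\le\varepsilon n/10.\]
It follows that
\[\varepsilon n|S'|\le\sum_{w\in S'}|B_r(w)|\le2n+|S'|\varepsilon n/10<3n,\]
so $|S'|$ cannot equal $3/\varepsilon$. Hence $|S|<3/\varepsilon$, and we may take $S'=S$.

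Call $x$ \emph{typical} if it is not exceptional and $A(x)$ is disjoint from $A(y)$ for at most $n/100$ vertices $y$. All but at most $3500\varepsilon n+\varepsilon n/10<n/100$ vertices are typical. Each vertex of $S$ belongs to $A(y)$ for at most $M_r\le2n/3$ vertices $y$. In particular, the type of a typical vertex has size exactly $2$.

Let $\{a,b\}$ be the type of a typical vertex. At least $n/3$ vertices have types avoiding $a$, and all but $2n/100$ of these are typical and have $b$ in their type. So some typical vertex has type $\{b,c\}$ with $c\ne a$. Next, at least $n/3$ vertices have types avoiding $b$. All but $3n/100$ of these are typical and have types meeting both $\{a,b\}$ and $\{b,c\}$. Thus at least $0.3n$ typical vertices have type $\{a,c\}$. We may now repeat the last step with $a$ or $c$ in the role of $b$. So each of the three pairs in $\{a,b,c\}$ is the type of at least $0.3n$ typical vertices.

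We claim that $a,b,c$ are hubs. If not, some vertex $y$ is at distance more than $r$ from two of them, say $a$ and $b$. Let $x$ be a typical vertex of type $\{a,b\}$, so that $\dist(x,a)=\dist(x,b)=r$. A shortest path from $x$ to $a$ contains neither $b$ nor $y$, and likewise with $a$ and $b$ exchanged. A shortest path from $x$ to $y$ has length at most $2r$, so it contains neither $a$ nor $b$. Lemma~\ref{lem:three} applied to $a,b,y$ gives $0.3n\le240\eta n$, which is false. This proves the claim.

Each hub is within distance $r$ of another hub. Since there are three hubs, one of them is within distance $r$ of both of the others. That hub lies in all three balls $B_r(a),B_r(b),B_r(c)$, and every vertex lies in at least two. Therefore $2n+1\le3M_r$, which is the desired contradiction.

\subsection*{The lower bound}
Planar graphs of the required order are due to Tishchenko \cite{Tis}. For completeness we give a construction valid for all $\Delta\ge3$. Let $m_r:=1+q+\dots+q^{r-1}$ and $m_0:=0$, so that $M_r=1+\Delta m_r$.

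A \emph{pod} is a graph $Q$ of maximum degree at most $\Delta$ with two \emph{ends} $a,b$ of degree $1$, such that $Q+ab$ is planar and every other (\emph{inner}) vertex is within distance $r$ of both ends. We construct a \emph{long} pod with $m_r$ inner vertices, and a \emph{short} pod with $m_r-1$ inner vertices and $\dist(a,b)\le r$.

Start with a path $a=v_0,\dots,v_\ell=b$, where $\ell=r+1$ for the long pod and $\ell=r$ for the short pod. Label $v_i$ by $(i,\ell-i)$. Let $\sigma$ be the reflection of the path; it exchanges the two coordinates of each label. While some inner vertex $v$ has degree less than $\Delta$ and a label $(i,j)$ with $i\le j$ and $i<r$, perform the following step, extending $\sigma$ in the natural way.
\begin{itemize}
\item If $j<r$, attach a leaf labelled $(i+1,j+1)$ to $v$. If $\sigma v\ne v$, also attach a leaf labelled $(j+1,i+1)$ to $\sigma v$.
\item If $j=r$, join $v$ to $\sigma v$ by a new path whose internal vertices are labelled $(i+1,r),(i+2,r-1),\dots,(r,i+1)$.
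\end{itemize}
The process stops, because both coordinates of each new label lie in $[i+1,r]$.

Throughout the process, the graph together with all edges $\{v,\sigma v\}$ is planar. Indeed, each step either adds a leaf, or adds a path with nested chords in parallel to one of these edges. Also, every vertex with first coordinate $i\in[1,r]$ has exactly one neighbour with first coordinate $i-1$, and if $i<r$ then all its other neighbours have first coordinate $i+1$. So every inner vertex is within distance $r$ of $a$, and by symmetry of $b$. At the end, all inner vertices with first coordinate less than $r$ have degree $\Delta$. Hence exactly $m_r$ vertices have first coordinate in $[1,r]$. These include $b$ precisely when $\ell=r$, so the pods have the stated orders.

For even $d$ with $2\le d\le\Delta$, form $G_r(d)$ from three vertices by joining each pair with $d/2$ pods. Use one short pod for each of two of the pairs, and long pods everywhere else. This graph is planar, the three vertices are hubs, and its order is $\frac32dm_r+1$. If $\Delta$ is even, then $G_r(\Delta)$ has $(3M_r-1)/2$ vertices, as required.

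If $\Delta$ is odd, take $G_r(q)$ and $G_{r-1}(q)$, and join their hubs by a perfect matching. Here $G_0(q)$ is a single vertex that serves as all three hubs. The result is planar, since its pods can be drawn along the edges of a prism. It has maximum degree $\Delta$, and the hubs of $G_r(q)$ are hubs of the whole graph. Its order is
\[\tfrac32q(m_r+m_{r-1})+2=\tfrac12(3M_r-2)=\floor{(3M_r-1)/2}.\]
This completes the proof of Theorem~\ref{thm:even}. \qed

\section{Proof of Theorem~\ref{thm:odd}}\label{sec:odd}

We use the half-integrality of fractional matchings \cite[Ch.~2]{SU} in the following form. Every edge set has an optimal fractional matching supported on vertex-disjoint edges of weight $1$ and odd cycles whose edges have weight $\frac12$. We call such a fractional matching \emph{basic}. Let $k=2r+1$ and $\lambda:=\lambda(\Sigma)$. This number is finite by Theorem~\ref{thm:lambda}, whose proof is independent of this section.

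\subsection*{The lower bound}
We extend the constructions of \cite{DDGHV,FHS98}. Take $H$, $R$ and a fractional matching $(\omega_e)$ of total weight $\lambda$. We may assume that every vertex of $H$ is an end of an edge in $R$, and that $\Delta\ge|V(H)|$. Alongside each edge $e=ab\in R$, draw $\floor{\omega_e(\Delta-|V(H)|)}$ new vertices adjacent to $a$ and $b$. To each new vertex attach a complete $(\Delta-2)$-ary tree of depth $r-1$.

The graph obtained lies in $\GS$, has maximum degree at most $\Delta$, and has at least $\lambda q^r-O(q^{r-1})$ vertices. Each vertex is within distance $r$ of both ends of some edge of $R$. Since $R$ is neighbouring, the diameter is at most $2r+1$.

\subsection*{The upper bound}
Let $G\in\GS$ have maximum degree at most $\Delta$ and diameter at most $k$. Here \emph{bounded} means bounded in terms of $\Sigma$ and $k$. The plan is to partition $V(G)$ into a bounded number of classes. Some classes will be negligible. Each of the others communicates with the rest of $G$ through at most two vertices, and is represented by an edge of a neighbouring set.

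Graphs in $\GS$ have bounded weak $k$-colouring number \cite{HOQRS}. That is, $V(G)$ has a linear order for which the following sets $W(x)$ have bounded size: $w\in W(x)$ if $w$ is the least vertex on some $xw$-path of length at most $k$. Let $F(x)$ consist of the vertices of one shortest $xw$-path for each $w\in W(x)$. Then $|F(x)|\le f$ for a bounded $f$, and:
\begin{enumerate}
\item[(i)] each vertex of $F(x)$ is joined to $x$ by a shortest path of $G$ that lies in $F(x)$;
\item[(ii)] for all $x,y$, some $w\in F(x)\cap F(y)$ satisfies $\dist(x,w)+\dist(w,y)\le k$.
\end{enumerate}
For (ii), take the least vertex on a shortest $xy$-path.

Put $m:=\lceil3\lambda\rceil+2g+3$. List $F(x)$ as $x=v_1(x),v_2(x),\dots$. Begin by placing $x$ and $y$ in the same class if $v_i(x)\mapsto v_i(y)$ is an isomorphism from $G[F(x)]$ to $G[F(y)]$. We refine this partition as in the sunflower lemma of Erd\H{o}s and Rado. Each class $Z$ carries a set of \emph{fixed} indices $i$, initially empty, for which $v_i(x)$ is the same vertex for all $x\in Z$. These vertices form the \emph{kernel} $K_Z$.

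Suppose that some set $Y$ of at most $mf$ vertices meets $F(x)\setminus K_Z$ for every $x\in Z$. Then split $Z$ into at most $mf^2$ classes, according to a choice of an unfixed index $i$ and a vertex $v\in Y$ with $v_i(x)=v$. In the corresponding new class, declare $i$ fixed. There are at most $f$ indices, so we end with a bounded number of classes, none of which has such a set $Y$. Choosing vertices one at a time now gives the following.
\begin{enumerate}
\item[(iii)] Any list $Z_1,\dots,Z_t$ of $t\le m$ classes, with repetition allowed, has representatives $x_i\in Z_i$ such that the sets $F(x_i)\setminus K_{Z_i}$ are pairwise disjoint and avoid $K_{Z_1}\cup\dots\cup K_{Z_t}$.
\end{enumerate}

By (i), for $a\in K_Z$ the number $d_Z(a):=\dist(x,a)$ does not depend on $x\in Z$. Call $Z$ \emph{deep} if $d_Z(a)\ge r$ for all $a\in K_Z$. A class that is not deep has at most $M_{r-1}$ vertices, so these classes contain $O(q^{r-1})$ vertices in total.

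Let $Z$ be deep and $x\in Z$. Then $x\notin K_Z$. Let $P(x)$ be the component of $G[F(x)\setminus K_Z]$ containing $x$. The \emph{terminals} of $Z$ are the vertices of $K_Z$ with a neighbour in $P(x)$; they do not depend on $x$. There are at most two terminals, since otherwise (iii), applied to $2g+3$ copies of $Z$, gives a $K_{3,2g+3}$ minor.

Let $Z$ and $Z'$ be deep classes, possibly equal, with representatives $x$ and $y$ as in (iii). The vertex $w$ given by (ii) lies in $K_Z\cap K_{Z'}$. Let $a$ be the first vertex of $K_Z$ on a shortest $xw$-path in $F(x)$, and define $a'$ similarly for $y$. Then $a$ and $a'$ are terminals of $Z$ and $Z'$, and
\begin{equation}\label{eq:terminals}
d_Z(a)+\dist(a,a')+d_{Z'}(a')\le2r+1.
\end{equation}
Taking $Z'=Z$ shows that every deep class $Z$ has a terminal $a_Z$ with $d_Z(a_Z)=r$.

For a set $\mathcal Z$ of deep classes, define a graph $H(\mathcal Z)$ as follows. Start with the subgraph of $G$ induced by the terminals of these classes. If $Z\in\mathcal Z$ has a second terminal $b$ with $d_Z(b)=r$, add the edge $e_Z:=a_Zb$ if it is not already present. Otherwise add a new vertex $z_Z$ adjacent to all terminals of $Z$, and put $e_Z:=a_Zz_Z$.

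The edges $e_Z$ form a neighbouring set in $H(\mathcal Z)$. To see this, consider \eqref{eq:terminals}. If $d_Z(a)=d_{Z'}(a')=r$, then $a$ and $a'$ are ends of $e_Z$ and $e_{Z'}$, and they are equal or adjacent. Otherwise $a=a'$ and, say, $d_Z(a)=r$ and $d_{Z'}(a)=r+1$. Then $a$ is an end of $e_Z$ and is adjacent to $z_{Z'}$. Moreover, if $|\mathcal Z|\le m$ then $H(\mathcal Z)$ is a minor of $G$: choose representatives $x\in Z$ by (iii), and contract each $P(x)$ either into $a_Z$ or to form $z_Z$.

Let $R$ be the set of edges $e_Z$ over all deep classes. We have shown that $\mu^*(R')\le\lambda$ for every $R'\subseteq R$ with $|R'|\le m$. In particular, $R$ has no matching with more than $\lambda$ edges. The support of a basic optimal fractional matching of $R$ therefore has at most $3\lambda\le m$ edges. Hence $\mu^*(R)\le\lambda$.

At most $\Delta q^{r-1}$ vertices are at distance exactly $r$ from any given vertex. So giving $e_Z$ the weight $|Z|/(\Delta q^{r-1})$, and adding weights where edges coincide, defines a fractional matching of $R$. The deep classes thus contain at most $\lambda\Delta q^{r-1}$ vertices, and $|V(G)|\le\lambda q^r+O(q^{r-1})$. \qed

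\section{Proof of Theorem~\ref{thm:lambda}}\label{sec:lambda}

\subsection*{The lower bounds}
Adding a pendant edge at each vertex of $K_{\chi(\Sigma)}$ gives a neighbouring matching, so $\lambda(\Sigma)\ge\chi(\Sigma)$.

Now suppose that $K_m-xy$ embeds in $\Sigma$. Split a third vertex $z$, along the edges $zx$ and $zy$, into adjacent vertices $z'$ and $z''$. Both are adjacent to $x$ and $y$, and every other neighbour of $z$ is adjacent to one of them. Each of the $m-2$ vertices outside the triangle $xz'z''$ has at least two neighbours in it, and these $m-2$ vertices form a clique. Add a pendant edge at each of them. These edges and the triangle form a neighbouring set with $\mu^*=m-2+\frac32$.

\subsection*{The upper bound}
Let $R$ be a neighbouring set in a graph of $\GS$, and take a basic optimal fractional matching, of weight $W\in\frac12\mathbb Z$. We must show that $W\le\frac72+\sqrt{6g+1}$, so we may assume $W\ge5$.

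Delete the vertices outside the support, contract the edges of weight $1$, and remove parallel edges. The vertex set of the resulting connected graph is partitioned into a set $P$ of $p$ vertices and odd cycles $C_1,\dots,C_s$, of lengths $\ell_i=2w_i$. We have $W=p+\sum w_i$. Any two disjoint members of $P\cup\bigcup E(C_i)$ are joined by an edge.

After decreasing $g$ if necessary, we may assume that this graph is $2$-cell embedded. Add edges to obtain a triangulation $H$, possibly with parallel edges but without loops. This is possible because each facial walk has at least three distinct vertices. If one of them occurs only once, join it to all the other corners. Otherwise cut off a corner whose two neighbours are distinct, and repeat. Euler's formula gives
\begin{equation}\label{eq:euler}
|E(H)|-3|V(H)|=3g-6.
\end{equation}
We bound $|E(H)|$ from below, keeping track of the faces along the cycles.

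A \emph{flag} on $C_i$ is an edge of $C_i$ together with one of its two faces. The third vertex of that face is the \emph{apex} of the flag. Of the $2\ell_i$ flags on $C_i$, let $b_i$ have their apex outside $C_i$. Among these, let $b_{ij}$ have their apex in $C_j$, and let $b_{ix}$ have apex $x\in P$. We use the following simple fact.
\begin{itemize}
\item[$(*)$] If $U$ is a nonempty proper subset of the faces of $H$, then the edges lying on exactly one face of $U$ form a nonempty subgraph in which all degrees are even.
\end{itemize}

Let $e$ and $f$ be disjoint, each being a vertex of $H$ or an edge of one of the cycles. Let $a(e,f)$ be the number of edges joining them. Let $t(e,f)$ be the number of flags whose edge is one of $e,f$ and whose apex belongs to the other. Then
\begin{equation}\label{eq:flags}
a(e,f)\ge1+t(e,f)\qquad\text{whenever }a(e,f)\ge1.
\end{equation}
Indeed, the faces of these flags are distinct, and each contains two edges joining $e$ to $f$. If $t(e,f)\ge a(e,f)$, then every edge joining $e$ to $f$ lies on two of these faces. Only $e$ and $f$ could then lie on exactly one. This contradicts $(*)$, as $H$ has more than four vertices.

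\medskip\noindent\textbf{Edges between the parts.}
Write $e(\cdot,\cdot)$ for the number of edges between two parts. For $x\in P$, summing \eqref{eq:flags} over the edges of $C_i$ gives
\begin{equation}\label{eq:PC}
e(x,C_i)\ge w_i+\tfrac12b_{ix}.
\end{equation}
Summing \eqref{eq:flags} over $E(C_i)\times E(C_j)$ gives $4e(C_i,C_j)\ge\ell_i\ell_j+2(b_{ij}+b_{ji})$. The right side is odd, so
\begin{equation}\label{eq:CC}
e(C_i,C_j)\ge w_iw_j+\tfrac12(b_{ij}+b_{ji})+\tfrac14.
\end{equation}

Both bounds improve when $b_i=0$. By integrality, \eqref{eq:PC} then has slack at least $\frac12$. Also, the neighbours in $C_i$ of an edge $f$ of $C_j$ meet every edge of $C_i$, so there are at least $(\ell_i+1)/2$ of them. Apply \eqref{eq:flags} to $f$ and each of these neighbours, and sum over $f$. This gives $2e(C_i,C_j)\ge\ell_j(\ell_i+1)/2+b_{ji}$. So when $b_i=0$, inequality \eqref{eq:CC} has slack at least $(\ell_j-1)/4$.

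\medskip\noindent\textbf{Edges within a cycle.}
Let $E_i$ be the number of edges of $H$ with both ends in $C_i$. Call $C_i$ \emph{special} if $\ell_i=7$ and $b_i=0$. We claim that
\begin{equation}\label{eq:inside}
E_i+\tfrac12b_i\ge\tau_i:=\tfrac18(\ell_i^2+10\ell_i-3),
\end{equation}
except that for a special cycle the right side must be lowered by $\frac12$. Both sides of \eqref{eq:inside} are multiples of $\frac12$. Drop the index $i$, write $\ell=2\nu+1$, and let $T:=2\ell-b$ be the number of flags on $C$ with apex in $C$.

If $\ell=3$, apply \eqref{eq:flags} to each edge of $C$ and the opposite vertex. This gives $2E\ge3+T=9-b$, which is \eqref{eq:inside}.

Let $\ell\ge5$. For $z\in V(C)$, let $J_z$ be the perfect matching of the path $C-z$, and let $\deg_Cz$ count the edges of $H$ from $z$ to $V(C)$. By \eqref{eq:flags},
\[E\ge\deg_Cz+\nu+\binom\nu2+\sum_{\{e,f\}\subseteq J_z}t(e,f).\]
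Each edge of $C$ lies in $J_z$ for $\nu$ choices of $z$. So each of the $T$ flags contributes to the last sum for at least $\nu-1$ choices of $z$, since only its apex must be excluded. Summing over $z$ gives $(\ell-2)E\ge\ell\binom{\nu+1}2+(\nu-1)T$, which rearranges to
\[E+\frac b2\ge\tau-\frac14-\frac{5-2b}{4(\ell-2)}.\]
If $\ell+2b>7$, the right side exceeds $\tau-\frac12$, and \eqref{eq:inside} follows. If $C$ is special, the right side equals $\tau-\frac12$, as claimed.

The remaining case is $\ell=5$ and $b\le1$. Here $T\ge9$, and a face contains at most two edges of $C$. So the set $U$ of faces with all their vertices in $C$ has size at least $5$. It is a proper subset of the faces, since $W\ge5$. By $(*)$, at least two edges lie on exactly one face of $U$. Hence $2E\ge3|U|+2\ge17$, so $E\ge9=\tau$. This proves the claim.

\medskip\noindent\textbf{The total.}
Put $\varphi(w):=w(w-7)/2$. Then
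\[\varphi(w+w')=\varphi(w)+\varphi(w')+ww',\qquad\tbinom p2-3p=\varphi(p),\qquad\tau_i-3\ell_i=\varphi(w_i)-\tfrac38.\]
Add \eqref{eq:PC}, \eqref{eq:CC} and \eqref{eq:inside} over all parts, together with $\binom p2$ edges inside $P$. The flag counts cancel.

The loss of $\frac12$ at a special cycle $C_i$ is recovered as follows. If $p\ge1$, use the slack in \eqref{eq:PC}. If $p=0$, there is another cycle $C_j$, and we use the slack $(\ell_j-1)/4\ge\frac12$ in \eqref{eq:CC}. If $C_j$ is also special, this slack is $\frac32$ and pays for both cycles. By \eqref{eq:euler} we obtain
\[3g-6\ge\varphi(W)-\frac{3s}8+\frac14\binom s2=\varphi(W)+\frac{s(s-4)}8.\]
For $s\ne2$ the last term is at least $-\frac38$. For $s=2$ it is $-\frac12$, but then $W$ and $\varphi(W)$ are integers, so $3g-6\ge\varphi(W)$. In all cases $\varphi(W)\le3g-6+\frac38$, which says that $(W-\frac72)^2\le6g+1$. \qed

\section{Concluding remarks}\label{sec:end}

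Theorem~\ref{thm:lambda} does not determine $\lambda(\Sigma)$ for every surface. For the Klein bottle it gives only $6\le\lambda\le7$. For another surface it leaves two possible values when $(\chi-3)^2\le6g+1$ and $K_{\chi+1}$ minus an edge does not embed. Each such case is a finite problem, since the support of a basic optimal fractional matching has at most $7+2\sqrt{6g+1}$ vertices.

\begin{problem}
For which surfaces $\Sigma$ is $\lambda(\Sigma)=\chi(\Sigma)+\frac12$?
\end{problem}

The constant $c(k)$ in Theorem~\ref{thm:all} and the error term in Theorem~\ref{thm:odd} both depend on $k$. We do not know whether this dependence can be removed.

Finally, the proof of Lemma~\ref{lem:sample}(a) uses the surface only to bound the number of edges in a minor. With the Kostochka--Thomason bound \cite{Kos,Tho} in its place, the same proof shows that a $K_t$-minor-free graph of maximum degree $\Delta\ge3$ and diameter $k$ has $O\bigl(t\sqrt{\log t}\,(\Delta-1)^{\floor{k/2}}\bigr)$ vertices. For even $k$ this also follows from \cite{BCE}.

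\end{document}
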